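\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Homogenization of sparse non-local energies:\\ the elastic moduli of randomly diluted long-range networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a lattice of spacing $\delta$ we place independent central-force springs of length at most $\e$, with $c$ springs per site on average. The expected energy is of convolution-type, but the energy itself is not coercive. In every dimension $d\ge2$ we compute the $\Gamma$-limit and the limit of the Dirichlet minima as $\e\to0$ and $\e/\delta\to+\infty$, with no further relation between the scales. The limit vanishes if $c$ does not exceed an explicit threshold $c_d$, and is a non-degenerate linear elastic energy otherwise. For equal springs and a radial kernel we obtain the Lam\'e moduli in closed form for every $c$: they are a geometric constant times the density of self-stresses. The proof also gives a closed formula for the conductivity of spread-out percolation in the limit of long range.
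\end{abstract}

\section{Introduction}

Non-local energies of convolution-type originate in the work of Bourgain, Brezis, and Mironescu \cite{BBM}. They now have a general variational theory \cite{AABPT}, and they include the bond-based models of peridynamics \cite{MD}. If the interactions have range $\e$ and the medium has a microstructure of size $\delta$, the effective energy depends on the ratio $\lambda=\e/\delta$. For periodic convex densities Brusca \cite{Br} identified three regimes. In the supercritical one, $\lambda\to+\infty$, he showed under a symmetry assumption that affine maps are optimal, so that homogenization reduces to averaging. Fractional energies have since been treated in \cite{BMS,BMPS,FS}, and random media with $\e\sim\delta$ are studied in \cite{ACG,BP}.

These results rest on the coercivity of short interactions. A diluted elastic network lacks it for two reasons: a spring resists only along its own direction, and most pairs of points carry no spring. Such a network has a number of zero-energy deformations proportional to its volume, and it may be connected without having any stiffness. Finding its elastic moduli is the problem of \emph{elastic rigidity percolation}. The effective medium theory of Feng, Thorpe, and Garboczi \cite{FTG} predicts moduli proportional to $c-2d$, where $c$ is the mean number of springs at a site; see also \cite{ZS}. Wyart \cite{Wy} argued that they are governed by the number of \emph{self-stresses}, that is, of independent systems of tensions in equilibrium without load. These predictions are heuristic.

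We solve this problem in the supercritical regime. Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded Lipschitz open set, and let
\[
\e_j\to0^+,\qquad \lambda_j:=\e_j/\delta_j\to+\infty .
\]
We fix a probability measure $\nu$ on an interval $[\alpha,\beta]\subset(0,+\infty)$ and a kernel $\rho\ge0$ such that
\begin{gather}
\rho\text{ is even, bounded, a.e.\ continuous, and vanishes outside }\overline B_1,\tag{$\rho_1$}\label{r1}\\
\rho\ge b\text{ on }B_b\text{ for some }b\in(0,1),\tag{$\rho_2$}\label{r2}
\end{gather}
and we set $c:=\int\rho\,d\xi$. A \emph{pair} is a set $e=\{x,y\}\subset\delta_j\Z^d$ with $0<|y-x|\le\e_j$. We orient it arbitrarily and write $x_e:=x$ and $\xi_e:=(y-x)/\e_j$. In the random network $G_j$ each pair is a \emph{bond} with probability
\[
p_e:=\lambda_j^{-d}\rho(\xi_e)
\]
and has a stiffness $a_e$ of law $\nu$, all independently. The mean degree of a site tends to $c$. We treat together
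\[
\text{the \emph{elastic case}: } m=d,\ n(\xi)=\xi/|\xi|,\qquad\text{the \emph{scalar case}: } m=1,\ n(\xi)=1 .
\]
For $M\in\R^{m\times d}$, the symbol $M^s$ denotes the symmetric part of $M$ in the first case and $M$ itself in the second. For $u:\delta_j\Z^d\cap\Omega\to\R^m$ we define
\begin{equation}\label{F}
F_j(u):=\delta_j^d\sum_{e\in G_j,\ e\subset\Omega}a_e|D_eu|^2,\qquad D_eu:=n(\xi_e)\cdot\frac{u(y)-u(x)}{\e_j}.
\end{equation}
We identify $u$ with the function equal to $u(x)$ on $x+[0,\delta_j)^d$ and to $0$ elsewhere, and set $F_j=+\infty$ on the rest of $L^2(\Omega;\R^m)$. For $g\in C^2(\R^d;\R^m)$ we also consider
\[
\m_j(g,\Omega):=\min\Bigl\{\delta_j^d\sum_{e\in G_j,\ e\cap\Omega\ne\emptyset}a_e|D_eu|^2:\ u=g\text{ on }\delta_j\Z^d\setminus\Omega\Bigr\}.
\]

To illustrate the result, take the elastic case with $a_e\equiv1$ and $\rho$ radial. The expectation of \eqref{F} is a Riemann sum for
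\[
\frac12\int_\Omega\int_\Omega\frac1{\e^d}\rho\Bigl(\frac{y-x}\e\Bigr)\Bigl|\frac{y-x}{|y-x|}\cdot\frac{u(y)-u(x)}\e\Bigr|^2dx\,dy ,
\]
so averaging would give the density
\begin{equation}\label{avg}
\frac c2\cdot\frac{\mu_2}{d(d+2)}\bigl(2|M^s|^2+(\operatorname{tr}M)^2\bigr),\qquad \mu_2:=\frac1c\int\rho(\xi)|\xi|^2d\xi .
\end{equation}
We prove that the true density is obtained by replacing $c/2$, the number of bonds per site, by the number of self-stresses per site. This number is $s_d(c)$ where, with $Z_x$ a Poisson variable of mean $x$,
\begin{equation}\label{s}
s_m(c):=\max_{x\ge0}\Bigl\{\E(Z_x-m)^+-\frac{x^2}{2c}\Bigr\},\qquad c_m:=\inf_{x>0}\frac{x^2}{2\,\E(Z_x-m)^+}.
\end{equation}
Clearly $s_m(c)>0$ if and only if $c>c_m$. One has $c_1=1$, $c_2\approx3.588$, and $c_3\approx5.755$.

For general $\rho$ and $\nu$ the cell problem is posed on a tree. Let $\T$ be the random rooted tree in which the bonds from a vertex to its children carry marks $(\xi,a)$ forming a Poisson process of intensity $\rho(\xi)\,d\xi\,d\nu(a)$, independently for different vertices. For a symmetric $m\times m$ matrix $K\ge0$ and for $r\in[0,+\infty]$ let
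\[
r(K,\xi):=\sup_{v\in\R^m}\{2n(\xi)\cdot v-Kv\cdot v\}\in(0,+\infty],\qquad \kappa(r):=\int\frac{a}{1+ar}\,d\nu(a).
\]
Given $k\ge1$ and $\eta>0$, put $r_w=0$ at the vertices $w$ of generation $k$ and, proceeding towards the root,
\begin{equation}\label{rec}
K_w:=\eta I+\sum_{w'\text{ child of }w}\frac{n(\xi_{w'})\otimes n(\xi_{w'})}{1/a_{w'}+r_{w'}},\qquad r_w:=r(K_w,\xi_w),
\end{equation}
where $(\xi_w,a_w)$ is the mark of the bond from $w$ to its parent. The value $K^{k,\eta}$ at the root is non-increasing in $k$ and non-decreasing in $\eta$. Its limit $K$ as $k\to+\infty$ and $\eta\to0$ is the stiffness of the tree clamped at infinity. With $K'$ an independent copy of $K$, we define
\begin{equation}\label{W}
W(M):=\frac12\int\rho(\xi)\,\bar\kappa(\xi)\,|n(\xi)\cdot M\xi|^2\,d\xi,\qquad \bar\kappa(\xi):=\E\,\kappa\bigl(r(K,\xi)+r(K',\xi)\bigr).
\end{equation}

\begin{theorem}\label{main}
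Assume \eqref{r1} and \eqref{r2}, and let the networks $G_j$ be defined, in any way, on one probability space. Then the following hold.
\begin{itemize}
\item[(i)] If $c\le c_m$, then $W\equiv0$. If $c>c_m$, then $W(M)>0$ whenever $M^s\ne0$.
\item[(ii)] Every subsequence has a further subsequence along which, almost surely, $F_j$ $\Gamma$-converges in $L^2(\Omega;\R^m)$. The limit is identically $0$ if $c\le c_m$, while for $c>c_m$ it is
\[
F(u)=\begin{cases}\displaystyle\int_\Omega W(\nabla u)\,dx&\text{if }u\in H^1(\Omega;\R^m),\\ +\infty&\text{otherwise.}\end{cases}
\]
\item[(iii)] For every $g\in C^2(\R^d;\R^m)$ the minima $\m_j(g,\Omega)$ converge in $L^1(\Prob)$ to
\[
\m(g,\Omega):=\min\Bigl\{\int_\Omega W(\nabla u)\,dx:\ u-g\in H^1_0(\Omega;\R^m)\Bigr\}.
\]
\item[(iv)] Let $a_e\equiv1$. In the elastic case with $\rho$ radial,
\[
W(M)=s_d(c)\,\frac{\mu_2}{d(d+2)}\bigl(2|M^s|^2+(\operatorname{tr}M)^2\bigr).
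\]
In the scalar case, for every $\rho$, we have $W(M)=\frac{s_1(c)}c\int\rho(\xi)|M\xi|^2d\xi$.
\end{itemize}
\end{theorem}

The threshold thus depends neither on the shape of the kernel nor on the stiffnesses. For large $c$, $s_d(c)$ differs from $c/2-d$ by an exponentially small amount. This recovers the effective medium prediction and, to leading order, the averaged energy \eqref{avg}. The transition, however, occurs at $c_d<2d$. The moduli in (iv) vanish there linearly, whereas the conductivity vanishes like $(c-1)^3$; see Remark \ref{exponents}.

Several ingredients have a history. The number $c_d$ is the $d$-orientability threshold of the Erd\H os--R\'enyi graph \cite{CSW,FR}. Peled \cite{Pel} recently proved that it is also the threshold for generic $d$-rigidity of that graph, and computed the rank of the rigidity matrix from the Galton--Watson limit. This is the closest rigorous result known to us. Our Section \ref{sec:tree} is a weighted and spatial counterpart of that computation, in the spirit of \cite{BLS}. Recursions such as \eqref{rec} appear in the physics literature on conduction \cite{Sti} and rigidity \cite{MDL,Par} on trees. The scalar formula in (iv) agrees with what the speed of random walk on Galton--Watson trees \cite{LPP} suggests, and the connectivity threshold $c=1$ in the spread-out limit is due to Penrose \cite{Pen}; see also \cite{BJR}.

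A rank computation does not determine the moduli. It says nothing about a vanishing fraction of the modes, and all macroscopic deformations lie in such a fraction. Our argument for this step is as follows. The derivative of the expected minimum with respect to the density of bonds is a \emph{convolution-type energy of the minimizer}, in which every pair of sites interacts, with a weight given by the stiffness of the network between the two sites. By monotonicity this derivative is bounded for most densities, and this bound replaces coercivity. Counting self-stresses identifies the weights in terms of \eqref{rec}. A Korn inequality on almost complete graphs and a Peierls argument then produce a macroscopic displacement. Finally, the mean stress is a linear expression in the minimizer with the same weights, and the microscopic fluctuations drop out of it because $\rho$ is even. Evenness plays here the role of the symmetry hypothesis of \cite{Br}.

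\section{Notation and preliminary results}

Until the end of Section \ref{sec:dir} we use $\e_j$ as the unit of length. The sites then form $\mathcal L_j:=\lambda_j^{-1}\Z^d$, a displacement $u$ is replaced by $u(\e_j\,\cdot)/\e_j$, and
\[
\xi_e=y-x,\qquad D_eu=n(\xi_e)\cdot(u(y)-u(x)).
\]
In these two sections we allow $p_e=t_j\lambda_j^{-d}\rho(\xi_e)$ with $t_j\to1$. Sums over $e$ run over all pairs, unless we write $e\in G_j$. The network induced on the sites of a cube $Q$ is $G_j^Q$.

We let $\mathcal R$ be the space of affine maps $A$ with $(\nabla A)^s=0$; they satisfy $D_eA=0$. We write $W(M)=\C M:M$ with $\C$ symmetric, so that $\C M=\C M^s$. Constants $C$ may change from line to line and do not depend on $j$.

\subsection{Compliances and self-stresses}

Given a quadratic form $\mathcal Q\ge0$ on a finite-dimensional space $X$ of displacements, the \emph{compliance} of a pair $e$ is
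\[
r_e:=\sup_{v\in X}\{2D_ev-\mathcal Q(v)\}\in[0,+\infty].
\]
The \emph{free compliance} of $e$ in a finite network $G$ is obtained by allowing all displacements and taking $\mathcal Q(v)=\sum_{e'\in G\setminus\{e\}}a_{e'}|D_{e'}v|^2$. For $G=G_j^Q$ we denote it by $r_e^Q$.

Let $S(G)$ be the dimension of the space of self-stresses, that is, of families $(\sigma_e)_{e\in G}$ with $\sum\sigma_eD_ev=0$ for all $v$. Deleting a bond lowers $S$ by at most one. For every set of sites $U$ we have Maxwell's bound
\begin{equation}\label{maxwell}
S(G)\ge\#\{e\in G:e\subset U\}-m\,\#U .
\end{equation}

\begin{lemma}\label{algebra}
\emph{(i)} Let $\mathcal E\ge0$ be a quadratic polynomial on a translate of $X$, with quadratic part $\mathcal Q$, and let $u$ be a minimizer. Adding $a|D_e\,\cdot|^2$ to $\mathcal E$ raises the minimum by $\frac a{1+ar_e}|D_eu|^2$, and every new minimizer $u'$ satisfies $D_eu'=D_eu/(1+ar_e)$.

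\emph{(ii)} The free compliances of a finite network satisfy $\sum_{e\in G}(1+a_er_e)^{-1}=S(G)$.
\end{lemma}

\begin{proof}
We have $\mathcal E(u+v)=\mathcal E(u)+\mathcal Q(v)$ and $\min\{\mathcal Q(v):D_ev=t\}=t^2/r_e$, with the obvious meaning if $r_e\in\{0,+\infty\}$. Minimizing in $t$ gives (i).

For (ii), let $\Pi$ be the orthogonal projection onto the orthogonal complement of the range of $v\mapsto(\sqrt{a_e}D_ev)_{e\in G}$. Its trace is $S(G)$. The entry $\Pi_{ee}$ is the squared distance of the $e$-th basis vector from that range, namely $\min_t\{(1-\sqrt{a_e}\,t)^2+t^2/r_e\}=(1+a_er_e)^{-1}$.
\end{proof}

\subsection{Comparison with the tree}\label{sec:tree}

For a cube $Q$ and $x\in Q$, place the root of $\T$ at $x$, use the marks $\xi$ as increments, and remove each vertex outside $Q$ together with its descendants. We call the result $\T^Q_x$, and $\T^Q$ if $x$ is uniform in $Q$.

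Since $\max p_e\to0$ and $\rho$ is Riemann integrable, the marks of the bonds at a site converge to a Poisson process. Exploring one generation at a time gives the usual local convergence, which holds in law up to any fixed graph distance. Seen from a given site, $G_j$ converges to $\T$, and $G_j^Q$ converges to $\T_x^Q$ if the site tends to $x$. The neighbourhoods of two distinct sites are asymptotically independent, and the degrees have bounded exponential moments.

Let $Q_j$ be either translates of a fixed cube $Q$ or cubes with diverging sides, and let $\T^*$ be $\T^Q$ or $\T$, respectively. Seen from a uniformly chosen site, $G_j^{Q_j}$ converges to $\T^*$. Therefore $\T^*$, with root $o$, satisfies the mass transport principle \cite{AL}:
\begin{equation}\label{mtp}
\E\sum_{y\sim o}f(o,y)=\E\sum_{y\sim o}f(y,o)
\end{equation}
for every measurable $f\ge0$ depending on the marked tree and on two adjacent vertices.

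For adjacent vertices $x,y$ of $\T^*$, with $e=\{x,y\}$, let $K_{x\to y}$ be the limit stiffness of the tree rooted at $x$ that remains when $e$ is deleted. Set
\[
r_{x\to y}:=r(K_{x\to y},\xi_e),\qquad \pi_e:=\frac1{1+a_e(r_{x\to y}+r_{y\to x})},\qquad s(\T^*):=\frac12\E\sum_{e\ni o}\pi_e .
\]
Being a supremum, $r(\cdot,\xi)$ is continuous along decreasing sequences. Hence the limit stiffnesses satisfy \eqref{rec} with $\eta=0$.

Almost surely, any $m$ or fewer of the vectors $n(\xi_e)$ at a vertex are linearly independent. Also, $r(K,\xi)<+\infty$ exactly when $n(\xi)$ is in the range of $K$. It follows that
\begin{equation}\label{dich}
r_{x\to y}<+\infty\iff K_{x\to y}\text{ is invertible}\iff \#\{z\sim x:\ z\ne y,\ r_{z\to x}<+\infty\}\ge m .
\end{equation}
Let $U$ be the set of vertices $x$ with at least $m+1$ neighbours $z$ such that $r_{z\to x}<+\infty$. By \eqref{dich}, $\pi_e>0$ if and only if $e\subset U$. Moreover, if $x\in U$ and $y\sim x$, then $r_{y\to x}<+\infty$ if and only if $y\in U$. In particular $U=\{x:\sum_{e\ni x}\pi_e>0\}$.

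\begin{lemma}\label{sumrule}
We have $s(\T^*)=\frac12\E\,\#\{e\ni o:e\subset U\}-m\,\Prob(o\in U)$.
\end{lemma}

\begin{proof}
Let $x\in U$. For a neighbour $y\in U$, with $e=\{x,y\}$, write $n_y:=n(\xi_e)$ and $t_y:=(1/a_e+r_{y\to x})^{-1}$. The matrix $K_x:=\sum_yt_y\,n_y\otimes n_y$ equals $K_{x\to y}+t_y\,n_y\otimes n_y$ for each such $y$. The formula for the inverse of a rank-one perturbation gives
\[
m=\operatorname{tr}(K_x^{-1}K_x)=\sum_y\frac{t_yr_{x\to y}}{1+t_yr_{x\to y}}=\sum_y\frac{r_{x\to y}}{1/a_e+r_{x\to y}+r_{y\to x}} .
\]
The terms corresponding to the two orientations of $e$ add up to $1-\pi_e$. By \eqref{mtp} we obtain $m\,\Prob(o\in U)=\frac12\E\sum_{e\ni o,\,e\subset U}(1-\pi_e)$.
\end{proof}

For a site $x$, let $K^k_x$ be the matrix $K^{k,1/k}$ of the tree of non-backtracking paths of $G_j$ that start at $x$. Define $K_x^{k,Q}$ in the same way from $G_j^Q$. By the monotonicity of \eqref{rec},
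\begin{equation}\label{mono}
K_x^{k,Q}\le K_x^{k,Q'}\le K_x^k\le(1+\beta\deg x)I\qquad\text{if }x\in Q\subset Q'.
\end{equation}
We abbreviate $\kappa(K,K',\xi):=\kappa(r(K,\xi)+r(K',\xi))$. The next lemma shows that clamping the network at a large graph distance hardly changes the stiffness between two typical sites.

\begin{lemma}\label{local}
Let $Q_j$ be as above and let $N_j$ be its number of sites. Then $\E S(G_j^{Q_j})/N_j\to s(\T^*)$ and
\[
\lim_{k\to+\infty}\limsup_{j\to+\infty}\frac1{N_j}\E\sum_{e=\{x,y\}\subset Q_j}p_e\bigl|\kappa(r_e^{Q_j})-\kappa(K_x^{k,Q_j},K_y^{k,Q_j},\xi_e)\bigr|=0 .
\]
\end{lemma}

\begin{proof}
For $e=\{x,y\}$ let $r^k_e:=r(K_x^{k,Q_j},\xi_e)+r(K_y^{k,Q_j},\xi_e)$, where both matrices are computed after deleting $e$. Set
\[
\pi_e^k:=(1+a_er_e^k)^{-1},\qquad \hat\pi_e:=(1+a_er_e^{Q_j})^{-1}.
\]
Suppose that, after deleting $e$, the sites within graph distance $k$ of $x$ and $y$ induce two disjoint trees. In the definition of $r_e^{Q_j}$, use only displacements that vanish at distance $k$ or more, and add $k^{-1}\sum|v|^2$ to $\mathcal Q$. Eliminating the generations one at a time gives $r_e^{Q_j}\ge r_e^k$. Thus $\hat\pi_e\le\pi^k_e$, except for an expected number $o(N_j)$ of bonds.

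The quantity $\pi_e^k$ is local and continuous in the marks, and on $\T^*$ it decreases to $\pi_e$. So $N_j^{-1}\E\sum_{e\in G_j^{Q_j}}\pi_e^k$ tends to $s(\T^*)$ as $j\to+\infty$ and then $k\to+\infty$.

On the other hand, apply \eqref{maxwell} to the set of sites $x$ such that the sum of $\pi_e^k$ over the bonds at $x$ exceeds $\theta$. We choose $\theta>0$ outside the countably many atoms of the corresponding variables on $\T^*$. Let $j\to+\infty$, $k\to+\infty$, and $\theta\to0$, in this order. Local convergence and Lemma \ref{sumrule} give $\liminf_j\E S(G_j^{Q_j})/N_j\ge s(\T^*)$.

Since $S(G_j^{Q_j})=\sum\hat\pi_e$ by Lemma \ref{algebra}, we obtain the first claim, together with
\[
\lim_k\limsup_j\frac1{N_j}\E\sum_{e\in G_j^{Q_j}}|\pi_e^k-\hat\pi_e|=0 .
\]
Multiply each term by $a_e\le\beta$ and integrate over the state of $e$, which is independent of $r^k_e$ and $r_e^{Q_j}$. The second claim follows, since deleting a given pair changes the network only with probability $p_e\to0$.
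\end{proof}

\begin{lemma}\label{explicit}
\emph{(i)} We have
\begin{equation}\label{trace}
\frac12\int\rho(\xi)\,\E\int\frac{d\nu(a)}{1+a(r(K,\xi)+r(K',\xi))}\,d\xi=s(\T)=s_m(c).
\end{equation}
Consequently, statements \emph{(i)} and \emph{(iv)} of Theorem \ref{main} hold.

\emph{(ii)} The density $W_t$ associated with the kernel $t\rho$ is continuous in $t>0$.

\emph{(iii)} Let $c>c_m$. If $N$ is large and $Q=[-N,N]^d$, then for every $x\in Q$ the limit stiffness of $\T^Q_x$ is invertible with positive probability.
\end{lemma}

\begin{proof}
(i) The first equality is the Mecke formula for the Poisson process at the root. Let $P_m(x):=\Prob(Z_x\ge m)$ and let $q$ be the probability that $K$ is invertible. By \eqref{dich} we have $q=P_m(cq)$, and Lemma \ref{sumrule} gives $s(\T)=\frac c2q^2-mP_{m+1}(cq)$. The function maximized in \eqref{s} is
\[
\varphi(x)=xP_m(x)-mP_{m+1}(x)-\frac{x^2}{2c},\qquad\text{with}\quad\varphi'(x)=P_m(x)-\frac xc .
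\]
Hence $s(\T)=\varphi(cq)\le s_m(c)$.

The function $P_m$ is concave if $m=1$. If $m\ge2$ it is first convex and then concave, with $P_m'(0)=0$. Therefore $s_m(c)=\max\{0,\varphi(c\bar q)\}$, where $\bar q$ is the largest solution of $q=P_m(cq)$. This solution is the limit of the sequence $q_0=1$, $q_{k+1}=P_m(cq_k)$.

Take cubes $Q_j$ with diverging sides, and perform $k$ rounds of simultaneous deletion of all sites of degree at most $m$. By local convergence, the expected numbers of surviving bonds and sites, divided by $N_j$, tend to $\frac c2q_k^2$ and $P_{m+1}(cq_{k-1})$. By \eqref{maxwell} and Lemma \ref{local}, letting $k\to+\infty$ gives $s(\T)\ge\varphi(c\bar q)$. Since $s(\T)\ge0$, this proves \eqref{trace}.

If $s_m(c)=0$, then $\rho\bar\kappa=0$ a.e. If $s_m(c)>0$, then $q>0$ and $\bar\kappa>0$ everywhere. This is Theorem \ref{main}(i). In the situations of Theorem \ref{main}(iv) the function $\bar\kappa$ is constant; in the elastic case this follows from rotation invariance. Then \eqref{trace} reads $\bar\kappa=2s_m(c)/c$. Finally, the mean of $(n\cdot Mn)^2$ over the unit sphere is $(2|M^s|^2+(\operatorname{tr}M)^2)/(d(d+2))$.

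(ii) If $t<t'$, the tree for $t\rho$ can be realized as a subtree of the tree for $t'\rho$. The corresponding values of $r(K,\xi)+r(K',\xi)$ then satisfy $r\ge r'$. Integrating $a\bigl(\frac{t'}{1+ar'}-\frac t{1+ar}\bigr)\ge0$ and using \eqref{trace}, we get
\[
0\le W_{t'}(M)-W_t(M)\le\beta|M|^2\bigl(s_m(t'c)-s_m(tc)\bigr).
\]
The function $s_m$ is continuous, because the maximum in \eqref{s} is attained in $[0,c]$.

(iii) Tile a cube of diverging side by translates of $Q$ and delete the bonds between different tiles. Lemma \ref{local} gives $s(\T)\le s(\T^Q)+C/N$, so $s(\T^Q)>0$ for large $N$. The probability $q(x)$ in the statement is then not identically zero. By \eqref{dich} it solves
\[
q(x)=P_m\Bigl(\int_Q\rho(y-x)q(y)\,dy\Bigr).
\]
Thus $q$ is continuous and, by \eqref{r2}, $q(y)>0$ implies $q>0$ on $Q\cap B_b(y)$.
\end{proof}

\subsection{Two tools for coarse-graining}

The first tool is a Korn inequality for almost complete graphs.

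\begin{lemma}\label{korn}
For every $\gamma>0$ there are $C,\theta_0>0$ such that the following hold for large $j$. Let $V\subset\mathcal L_j\cap B_1(\bar x)$ have diameter at most $1$ and at least $\gamma\lambda_j^d$ elements.

\emph{(i)} Every affine map $A$ satisfies $\|A\|^2_{C^1(B_3(\bar x))}\le C\lambda_j^{-d}\sum_{x\in V}|A(x)|^2$.

\emph{(ii)} Let $\mathcal G$ consist of all pairs in $V$ except at most $\theta\lambda_j^{2d}$, where $\lambda_j^{-d}\le\theta\le\theta_0$. For every $u:V\to\R^m$ there are $A\in\mathcal R$ and $V'\subset V$ such that $\#(V\setminus V')\le C\theta\lambda_j^d$ and
\[
\lambda_j^{-d}\sum_{x\in V'}|u(x)-A(x)|^2\le C\lambda_j^{-2d}\sum_{e\in\mathcal G}|D_eu|^2 .
\]
\end{lemma}

\begin{proof}
A slab of width $t$ contains at most $C(t+\lambda_j^{-1})\lambda_j^d$ points of $V$. Hence, with probability at least $3/4$, independent uniform points $x_0,\dots,x_d\in V$ span a simplex of volume at least $1/C$. This gives (i).

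For (ii), let $\mathcal D:=\lambda_j^{-2d}\sum_{\mathcal G}|D_eu|^2$, and let $V'$ be the set of points joined in $\mathcal G$ to all the $x_i$. By Markov's inequality we can choose the simplex so that, in addition, its edges belong to $\mathcal G$, $\#(V\setminus V')\le C\theta\lambda_j^d$, and
\[
\sum_{i<l}|D_{\{x_i,x_l\}}u|^2+\lambda_j^{-d}\sum_i\sum_{x\in V'}|D_{\{x,x_i\}}u|^2\le C\mathcal D .
\]
Let $L$ be the gradient of the affine interpolation of $u$ on the simplex. By polarization, the elongations of the edges control $L^s$. So there is $A\in\mathcal R$ such that $v:=u-A$ satisfies $|v(x_i)|^2\le C\mathcal D$ for all $i$. The scalar case is now immediate. In the elastic case, for $x\in V'$,
\[
|(x-x_i)\cdot v(x)|\le|D_{\{x,x_i\}}u|+|v(x_i)| .
\]
Taking differences bounds $(x_i-x_0)\cdot v(x)$ for every $i$, and hence $|v(x)|$.
\end{proof}

The second tool is a standard Peierls estimate. It is the only point where $d\ge2$ is needed.

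\begin{lemma}\label{peierls}
For every $R$ there are $C,\theta_0>0$ with the following property. Let each $z\in\Z^d$ be good or bad, and bad with probability at most $\theta\le\theta_0$. Assume that the states of points at mutual distances larger than $R$ are independent. Then there is almost surely a unique infinite component $\mathcal C$ of good points, and $\Prob(z\notin\mathcal C)\le C\theta^{1/C}$. Moreover, with probability at least $1-Ce^{-\ell/C}$, the set $\mathcal C$ meets $z+[-\ell,\ell]^d$, and any two of its points in this cube are joined by a good path in $z+[-2\ell,2\ell]^d$.
\end{lemma}

\begin{proof}
Call \emph{cluster} a component of the bad points for adjacency in the maximum norm. Counting connected sets shows that a given point lies in a cluster of at least $k$ points with probability at most $(C\theta^{1/C})^k$. The same bound, with another $C$, holds for being enclosed by such a cluster.

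The outer boundary of a finite cluster is good and connected \cite{Tim}. So a lattice path between two good points that are enclosed by no cluster can be rerouted along the outer boundaries of the clusters it meets. These points therefore form $\mathcal C$. If $z\notin\mathcal C$, then $\mathcal C$ contains the outer boundary of an outermost cluster that contains or encloses $z$. The estimates follow by a union bound.
\end{proof}

\section{Asymptotic analysis of the Dirichlet problems}\label{sec:dir}

Fix $g\in C^2(\R^d;\R^m)$, which we may take with compact support. Let $\Omega_j:=\Omega/\e_j$ and $g_j:=g(\e_j\,\cdot)/\e_j$. To construct recovery sequences later, we include a penalization $\eta_j\ge0$ with $\eta_j\to0$:
\begin{equation}\label{pen}
\m_j:=\min\Bigl\{\delta_j^d\sum_{e\in G_j,\ e\cap\Omega_j\ne\emptyset}a_e|D_eu|^2+\eta_j\delta_j^d\sum_{x\in\mathcal L_j\cap\Omega_j}|u-g_j|^2:\ u=g_j\text{ outside }\Omega_j\Bigr\}.
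\end{equation}
Testing with $g_j$ gives $\E\m_j\le C$. This section is devoted to the following result.

\begin{proposition}\label{mean}
Assume either that $\eta_j=0$ for all $j$, or that $g(x)=Mx$ near $\overline\Omega$. Then $\E\m_j\to\m(g,\Omega)$.
\end{proposition}

\subsection{Reduction to an energy of convolution-type}

Let $u_j$ be the minimizer of \eqref{pen} closest to $g_j$. Let $\sigma_e:=a_eD_eu_j$ if $e$ is a bond meeting $\Omega_j$, and $\sigma_e:=0$ otherwise. Testing the Euler--Lagrange equation with $u_j-g_j$ gives
\begin{equation}\label{virial}
\m_j=\delta_j^d\sum_e\sigma_eD_eg_j .
\end{equation}
For any pair $e$, let $r_e$ be the compliance associated with the displacements supported in $\Omega_j$ and the form $\sum_{e'\in G_j\setminus\{e\}}a_{e'}|D_{e'}v|^2+\eta_j\sum|v|^2$. Then
\begin{equation}\label{free}
r_e\le r_e^Q\qquad\text{for every cube }Q\supset e .
\end{equation}
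We introduce bounded weights, and an integral of bounded total mass, by
\[
w_e:=\frac{\one_{\{e\notin G_j\}}}{1-p_e}\,\kappa(r_e),\qquad \langle f\rangle:=\E\,\delta_j^d\sum_{e\cap\Omega_j\ne\emptyset}p_ef_e .
\]

\begin{lemma}\label{russo}
For deterministic numbers $\phi_e$ we have
\[
\E\,\delta_j^d\sum_e\sigma_e\phi_e=\langle w\,Du_j\,\phi\rangle .
\]
If $p_e=t\lambda_j^{-d}\rho(\xi_e)$, then $t\frac{d}{dt}\E\m_j=\langle w|Du_j|^2\rangle$.
\end{lemma}

\begin{proof}
Fix $e$, condition on the other pairs, and let $u^e$ be the minimizer in the absence of $e$. By Lemma \ref{algebra}, inserting $e$ with a random stiffness produces the mean tension $\kappa(r_e)D_eu^e$. It raises the minimum by $\delta_j^d\kappa(r_e)|D_eu^e|^2$ on average, and the expectation of this increment is $\partial\E\m_j/\partial p_e$. It remains to note that $u^e=u_j$ on the event $\{e\notin G_j\}$, which has conditional probability $1-p_e$.
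\end{proof}

For a matrix field $\Phi$ and $e=\{x,y\}$, put $\Phi_e:=n(\xi_e)\cdot\Phi(\e_j\frac{x+y}2)\xi_e$. The product $D_eu\,\Phi_e$ does not depend on the orientation of $e$. Fix an open ball $B\supset\overline\Omega$. The main step is the following constitutive law.

\begin{proposition}\label{law}
Assume that
\begin{equation}\label{dense}
\sup_j\,\langle w|Du_j|^2\rangle<+\infty .
\end{equation}
Then there is $\bar u\in W^{1,3/2}(B;\R^m)$, equal to $g$ on $B\setminus\Omega$, such that along a subsequence
\[
\langle w\,Du_j\,\Phi\rangle\to\int_\Omega\C\nabla\bar u:\Phi\,dx\qquad\text{for every }\Phi\in C_c^\infty(\Omega;\R^{m\times d}).
\]
\end{proposition}

Its proof occupies the next three subsections.

\subsection{Identification of the weights}

Let $Q_j:=\Lambda/\e_j$, where $\Lambda$ is an open cube containing $\overline\Omega$. By \eqref{free}, $\kappa(r_e)\ge\kappa(r_e^{Q_j})$. Suppose that $\eta_j\le1/k$, that $e=\{x,y\}\subset\Omega_j$ is not a bond and is at distance more than $k$ from $\partial\Omega_j$, and that the depth-$k$ neighbourhoods of $x$ and $y$ induce two disjoint trees. The comparison used in Lemma \ref{local} then gives $\kappa(r_e)\le\kappa(K^k_x,K^k_y,\xi_e)$, and $K^k=K^{k,Q_j}$ at both sites. For fixed $k$ the remaining pairs have vanishing mass. Thus Lemma \ref{local} gives property (a) below, with $K_x=K_x^k$, in the iterated limit $j\to+\infty$, $k\to+\infty$. Property (b) holds in the same iterated limit, by local convergence and a second moment computation.

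We choose $k_j\to+\infty$ slowly enough and write $K_x:=K_x^{k_j}$ and $K_x^Q:=K_x^{k_j,Q}$. Then, as $j\to+\infty$:
\begin{itemize}
\item[(a)] $\langle|w_e-\kappa(K_x,K_y,\xi_e)|\rangle\to0$;
\item[(b)] the measure giving mass $\lambda_j^{-d}$ to each point $(x-\bar x,K_x)$, $x\in\mathcal L_j\cap B_3(\bar x)$, converges weakly in probability to $dx\otimes\operatorname{Law}(K)$, uniformly in $\bar x\in\R^d$.
\end{itemize}
The bounded function $\kappa(K,K',\xi)$ is continuous at almost every point for the product of these limit measures. Indeed, $r$ is continuous where $K$ is invertible. If $K$ is singular, then $r(K,\xi)=+\infty$ for a.e.\ $\xi$, and $r$ is continuous at such points by lower semicontinuity.

If $c\le c_m$, then (a) and (b) give $\langle w\rangle\to0$. Proposition \ref{law} then follows from \eqref{dense} and the Cauchy--Schwarz inequality, with $\bar u=g$. In the rest of its proof we assume $c>c_m$.

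\subsection{The coarse-grained displacement}

Let $h:=b/(4\sqrt d)$. For $z\in\Z^d$ let $C_z:=h(z+[0,1)^d)$, and let $C_z^+$ be the union of the cells $C_{z'}$ with $|z'-z|_\infty\le1$. Its diameter is less than $b$. Define
\[
\mathcal D_z:=\lambda_j^{-2d}\sum_{e\subset C_z^+}w_e|D_eu_j|^2 .
\]
By \eqref{r2}, \eqref{dense}, and the Lipschitz continuity of $g$,
\begin{equation}\label{Dz}
\e_j^d\sum_{C_z^+\cap\Omega_j\ne\emptyset}\E\mathcal D_z\le C,\qquad\text{and}\qquad \mathcal D_z\le C\ \text{ if }C_z^+\cap\Omega_j=\emptyset .
\end{equation}

Fix $N\ge1$ as in Lemma \ref{explicit}(iii). Let $Q_z:=hz+[-N,N]^d$ and $Q_z^+:=hz+[-N-1,N+1]^d$. For $\tau_0>0$ set
\[
V_z:=\{x\in\mathcal L_j\cap C_z:K_x^{Q_z}\ge\tau_0I\},\qquad V_z^+:=\bigcup_{|z'-z|_\infty\le1}V_{z'} .
\]
We call $z$ \emph{good} if both of the following hold:
\begin{itemize}
\item $\#V_{z'}\ge\gamma\lambda_j^d$ whenever $|z'-z|_\infty\le1$;
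\item all pairs $e\subset V_z^+$, except at most $\theta_j\lambda_j^{2d}$, satisfy $e\notin G_j$ and $\kappa(r_e^{Q_z^+})\ge\frac12\kappa(2/\tau_0)$.
\end{itemize}
We slow down $k_j$ if necessary. By Lemma \ref{explicit}(iii) and the analogue of (b) for $G_j^{Q_z}$, there are $\tau_0,\gamma>0$ for which the first condition has probability tending to $1$. By \eqref{mono}, $K_x^{Q_z^+}\ge\tau_0I$ on $V_z^+$. So Lemma \ref{local} for the cubes $Q_z^+$, together with Markov's inequality, gives the same conclusion for the second condition, provided $\theta_j\to0$ slowly. These limits are uniform in $z$, since the lemma applies to arbitrary sequences of translates.

Goodness of $z$ depends only on the pairs in $Q_z^+$. Hence Lemma \ref{peierls} applies, and the infinite good component $\mathcal C$ satisfies
\begin{equation}\label{inC}
\sup_z\Prob(z\notin\mathcal C)\to0 .
\end{equation}

Let $z$ be good. By \eqref{free} and Lemma \ref{korn}(ii), there is $A_z\in\mathcal R$ such that
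\begin{equation}\label{fit}
\lambda_j^{-d}\sum_x|u_j(x)-A_z(x)|^2\le C\mathcal D_z,
\end{equation}
where the sum runs over $V_z^+$ minus at most $C\theta_j\lambda_j^d$ points. If $z'$ is a good neighbour of $z$, both estimates hold on most of $V_z$. Lemma \ref{korn}(i) then gives
\begin{equation}\label{jump}
\|A_z-A_{z'}\|^2_{C^1(B_3(hz))}\le C(\mathcal D_z+\mathcal D_{z'}).
\end{equation}

For every $z$ let $z^*$ be a nearest point of $\mathcal C$. Let $\varphi_z=\varphi_0(\cdot-hz)$ be a smooth partition of unity with $\varphi_z$ supported in $C_z^+$. We define
\[
\tilde u_j:=\sum_z\varphi_zA_{z^*},\qquad J_z:=\max_{|hz'-hz|\le4}\|A_{z'^*}-A_{z^*}\|_{C^1(B_3(hz))} .
\]
Then
\begin{equation}\label{interp}
\|\tilde u_j-A_{z^*}\|_{C^1(B_3(hz))}\le CJ_z .
\end{equation}
In particular $|(\nabla\tilde u_j)^s|\le CJ_z$ on $C_z$, and $|D_e\tilde u_j|\le CJ_z$ if $e$ meets $C_z$.

\begin{lemma}\label{J}
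We have $\e_j^d\sum_z\E J_z^{3/2}\le C$, where the sum runs over the cells meeting $B/\e_j$.
\end{lemma}

\begin{proof}
Let $\ell_z\ge1$ be the least integer such that the points $z'^*$ in the definition of $J_z$ are joined by good paths within distance $\ell_z$ of $z$. By Lemma \ref{peierls}, $\Prob(\ell_z\ge\ell)\le Ce^{-\ell/C}$. We add \eqref{jump} along self-avoiding paths. Since affine maps grow linearly, this gives
\[
J_z\le C\ell_z\sum_{|y-z|\le\ell_z}\mathcal D_y^{1/2}.
\]
Two applications of H\"older's inequality yield
\[
\E J_z^{3/2}\le C\sum_y\E\bigl[\ell_z^{(3+d)/2}\one_{\{\ell_z\ge|y-z|\}}\mathcal D_y^{3/4}\bigr]\le C\sum_ye^{-|y-z|/C}(\E\mathcal D_y)^{3/4},
\]
and we conclude by \eqref{Dz}.
\end{proof}

Let $v_j:=u_j-\tilde u_j$. This fluctuation may be arbitrarily large at loosely attached sites, but it is controlled at stiff ones.

\begin{lemma}\label{tight}
For every $\tau\in(0,\tau_0]$ there is $C_\tau$ such that, for every $R>0$,
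\[
\limsup_{j\to+\infty}\ \E\,\delta_j^d\,\#\{x\in\mathcal L_j\cap\Omega_j:\ K_x\ge\tau I,\ |v_j(x)|>R\}\le C_\tau R^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $Y_z:=\{x\in\mathcal L_j\cap C_z:K_x\ge\tau I\}$, which contains $V_z$ by \eqref{mono}. Consider the cells such that $C_z\subset\Omega_j$, $z\in\mathcal C$, and $w_e\ge\frac12\kappa(2/\tau)$ for all pairs in $Y_z$ except at most $\theta'_j\lambda_j^{2d}$. If $\theta_j'\to0$ slowly, then by (a) and \eqref{inC} the expected number of other cells meeting $\Omega_j$ is $o(\e_j^{-d})$.

In a cell of the first kind, Lemma \ref{korn}(ii) gives $A_z'\in\mathcal R$ and a set $Y_z'\subset Y_z$, missing $o(\lambda_j^d)$ points, such that $\lambda_j^{-d}\sum_{Y_z'}|u_j-A_z'|^2\le C_\tau\mathcal D_z$. Comparing with \eqref{fit} on $V_z$, we may replace $A'_z$ by $A_z$. Since $z^*=z$, \eqref{interp} yields
\[
\lambda_j^{-d}\sum_{x\in Y_z'}|v_j(x)|^{3/2}\le C_\tau\bigl(\mathcal D_z^{3/4}+J_z^{3/2}\bigr).
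\]
The claim follows from \eqref{Dz}, Lemma \ref{J}, and Markov's inequality.
\end{proof}

\subsection{The mean stress}

Fix $\Phi\in C_c^\infty(\Omega;\R^{m\times d})$. We first show that the fluctuation does not contribute.

\begin{lemma}\label{cancel}
We have $\langle w\,Dv_j\,\Phi\rangle\to0$.
\end{lemma}

\begin{proof}
Let $\chi(K)\in[0,1]$ be a continuous function of the least eigenvalue of $K$, equal to $0$ below $\tau$ and to $1$ above $2\tau$. Set $\zeta_x:=\chi(K_x)\one_{\{|v_j(x)|\le R\}}$.

By \eqref{dense} and Lemma \ref{J} we have $\langle w|Dv_j|^{3/2}\rangle\le C$. Hence
\[
|\langle w\,Dv_j\,\Phi\,(1-\zeta_x\zeta_y)\rangle|\le C\langle w(1-\zeta_x\zeta_y)\rangle^{1/3}.
\]
By (a), (b), and Lemma \ref{tight},
\[
\limsup_j\,\langle w(1-\zeta_x\zeta_y)\rangle\le C\int\rho(\xi)\,\E\bigl[\kappa(K,K',\xi)(1-\chi(K))\bigr]d\xi+C_\tau R^{-3/2}.
\]
The integral tends to $0$ with $\tau$, because $\kappa(K,K',\xi)=0$ for a.e.\ $\xi$ when $K$ is singular.

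In the remaining term $\langle w\,Dv_j\,\Phi\,\zeta_x\zeta_y\rangle$ the factor multiplying $w$ is bounded by $CR$. So we may replace $w_e$ by $\kappa(K_x,K_y,\xi_e)$. Collecting the coefficients of $v_j(x)$, and writing $\xi=y-x$, we find that this term equals
\[
-\E\,\delta_j^d\sum_x\zeta_x\,v_j(x)\cdot\sum_yp_{\{x,y\}}\,\kappa(K_x,K_y,\xi)\,\zeta_y\,n(\xi)\,\bigl(n(\xi)\cdot\Phi(\e_jx)\xi\bigr)+o(1).
\]
Replacing $\zeta_y$ by $\chi(K_y)$ costs at most $C_\tau R\cdot R^{-3/2}+o(1)$, by Lemma \ref{tight}. After this replacement, (b) shows that the inner sum differs from
\[
\int\rho(\xi)\,\E'\bigl[\kappa(K_x,K',\xi)\chi(K')\bigr]\,n(\xi)\,\bigl(n(\xi)\cdot\Phi(\e_jx)\xi\bigr)\,d\xi
\]
by a bounded quantity which, on $\{K_x\ge\tau I\}$, tends to $0$ in probability uniformly in $x$. Here $\E'$ acts on $K'$ only. The random matrix $K_x$ may be inserted because the convergence is uniform on compact sets of positive definite matrices, and $K_x$ is tight by \eqref{mono}.

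The last integrand is odd in $\xi$, so the integral vanishes. We conclude by letting $j\to+\infty$, $R\to+\infty$, and $\tau\to0$, in this order.
\end{proof}

\begin{proof}[Proof of Proposition \ref{law}]
By Lemma \ref{cancel} it suffices to study $\langle w\,D\tilde u_j\,\Phi\rangle$. By (a), Lemma \ref{J}, and H\"older's inequality, we may again replace $w_e$ by $\kappa(K_x,K_y,\xi_e)$.

We write the sum over ordered pairs and group the terms according to the cell $C_z$ containing $x$. In each group we may subtract $A_{z^*}$ from $\tilde u_j$. By \eqref{interp}, the difference is $CJ_z$ times an element of the unit ball of $C^1(B_3(hz))$, which is precompact for uniform convergence. So (b) allows us to replace the normalized double sum by an integral, with an error at most $J_z\omega_z$. Here $\omega_z$ is bounded and tends to $0$ in probability, uniformly in $z$. By Lemma \ref{J} the total error vanishes.

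In terms of $U_j:=\e_j\tilde u_j(\cdot/\e_j)$ we obtain
\[
\langle w\,Du_j\,\Phi\rangle=\frac12\E\int\!\!\int\rho(\xi)\bar\kappa(\xi)\int_0^1n(\xi)\cdot\nabla U_j(x+t\e_j\xi)\xi\,dt\ \bigl(n(\xi)\cdot\Phi(x)\xi\bigr)\,d\xi\,dx+o(1).
\]
Only $(\nabla U_j)^s$ enters this expression, and $\E\int_B|(\nabla U_j)^s|^{3/2}dx\le C$ by Lemma \ref{J}. Moving the translation onto $\Phi$ gives
\begin{equation}\label{almost}
\langle w\,Du_j\,\Phi\rangle=\E\int_\Omega\C\nabla U_j:\Phi\,dx+o(1).
\end{equation}

Let $z\in\mathcal C$ with $C_z^+\cap\Omega_j=\emptyset$. Then $u_j=g_j$ on $C_z^+$, and \eqref{fit} with Lemma \ref{korn}(i) gives $|A_z-g_j|\le C$ on $C_z$. Hence $|U_j-g|\le C\e_j(1+J_z)$ on $\e_jC_z$. By \eqref{inC}, $U_j\to g$ in measure on $B\setminus\overline\Omega$ with respect to $dx\otimes\Prob$.

Let $\mathcal H_j$ be the event that $|U_j-g|\le1$ on at least half of $B\setminus\overline\Omega$, so that $\Prob(\mathcal H_j)\to1$. On $\mathcal H_j$ the Korn and Poincar\'e inequalities give
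\[
\|U_j\|_{W^{1,3/2}(B)}\le C\bigl(1+\|(\nabla U_j)^s\|_{L^{3/2}(B)}\bigr).
\]
The functions $\E[U_j\one_{\mathcal H_j}]$ are thus bounded in $W^{1,3/2}(B;\R^m)$, and any weak limit point $\bar u$ equals $g$ on $B\setminus\Omega$. The complement of $\mathcal H_j$ contributes $o(1)$ to \eqref{almost}, by H\"older's inequality. This concludes the proof.
\end{proof}

\subsection{Convergence of the expected minima}

\begin{proof}[Proof of Proposition \ref{mean}]
Assume first \eqref{dense}. For continuous $\Phi$ we have
\[
\limsup_j\Bigl|\E\,\delta_j^d\sum_e\sigma_e\Phi_e\Bigr|\le\limsup_j\,(\beta\,\E\m_j)^{1/2}\langle\Phi^2\rangle^{1/2}\le C\|\Phi\|_{L^2(\Omega)} .
\]
By Lemma \ref{russo} and Proposition \ref{law}, it follows that $\C\nabla\bar u\in L^2(\Omega)$ and that, along a subsequence,
\begin{equation}\label{stress}
\E\,\delta_j^d\sum_e\sigma_e\Phi_e\to\int_\Omega\C\nabla\bar u:\Phi\,dx\qquad\text{for every continuous }\Phi .
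\end{equation}
If $c>c_m$, then $(\nabla\bar u)^s\in L^2(B)$, and Korn's inequality gives $\bar u-g\in H^1_0(\Omega;\R^m)$. If $c\le c_m$, then $\bar u=g$.

Since $D_eg_j=(\nabla g)_e+O(\e_j)$, \eqref{virial} and \eqref{stress} give
\[
\E\m_j\to\int_\Omega\C\nabla\bar u:\nabla g\,dx .
\]
If $g=Mx$ near $\overline\Omega$, this equals $|\Omega|W(M)=\m(g,\Omega)$. If $\eta_j=0$, the Euler--Lagrange equation and \eqref{stress} give $\operatorname{div}\C\nabla\bar u=0$ in $\Omega$, and the limit is again $\m(g,\Omega)$. In both cases it does not depend on the subsequence.

We now remove \eqref{dense}. Let $\mathcal E_j(t)$ be the expected minimum when $p_e=t\lambda_j^{-d}\rho(\xi_e)$. It is a non-decreasing polynomial, bounded on $[0,2]$ uniformly in large $j$. Given $\theta\in(0,1/4)$, we can therefore choose
\[
t_j^-\in[1-2\theta,1-\theta],\qquad t_j^+\in[1+\theta,1+2\theta]\qquad\text{with}\quad\mathcal E_j'(t_j^\pm)\le C/\theta .
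\]
From any subsequence extract one along which $t_j^\pm\to t^\pm$. By Lemma \ref{russo}, \eqref{dense} holds at these densities. So the first part applies with the kernels $t^\pm\rho$, and the limit points of $\E\m_j$ along this subsequence lie between the Dirichlet minima of $W_{t^-}$ and $W_{t^+}$.

By Lemma \ref{explicit}(ii), both minima tend to $\m(g,\Omega)$ as $\theta\to0$. Indeed, either $W=0$, or $W$ is positive definite in $M^s$ and $W_t/W\to1$ uniformly as $t\to1$.
\end{proof}

\section{Proof of the main result}

We return to the units of the introduction. Statements (i) and (iv) of Theorem \ref{main} were proved in Lemma \ref{explicit}. For the others we need two more lemmas.

\begin{lemma}\label{recovery}
Let $g\in C^2(\R^d;\R^m)$. There are random $v_j$, equal to $g$ outside $\Omega$, such that $\E\,\delta_j^d\sum_x|v_j-g|^2\to0$ and, for every continuous $\psi\ge0$,
\[
\E\Bigl(\delta_j^d\sum_{e\in G_j,\ e\cap\Omega\ne\emptyset}\psi(x_e)\,a_e|D_ev_j|^2-\int_\Omega\psi\,W(\nabla g)\,dx\Bigr)^+\to0 .
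\]
\end{lemma}

\begin{proof}
Given $\theta\in(0,1)$, choose finitely many open cubes $Q_i\subset\Omega$, with disjoint closures and sides at most $\theta$, which cover $\Omega$ up to measure $\theta$. Let $M_i$ be the value of $\nabla g$ at the centre of $Q_i$. Let $u^i_j$ and $\m^i_j$ be the minimizer and the minimum of \eqref{pen} on $Q_i$, with datum $M_ix$ and $\eta_j=\e_j$. Set
\[
v_j:=g+\sum_i(u_j^i-M_ix).
\]
In the present units the penalization gives $\delta_j^d\sum_x|v_j-g|^2\le\e_j\sum_i\m_j^i$.

The energy of $v_j$ on the bonds meeting $Q_i$ is at most $(1+\theta)\m_j^i$ plus $C\theta\delta_j^d$ times their number. The other bonds contribute at most $C\theta+o(1)$ in expectation.

For large $j$ the variables $\m_j^i$ are independent, and $\E\m_j^i\to|Q_i|W(M_i)$ by Proposition \ref{mean}. Testing with $M_ix$ gives $\limsup_j\E(\m_j^i)^2\le C|Q_i|^2$. So the variance of $\sum_i(\sup_{Q_i}\psi)\,\m_j^i$ is at most $C\theta^d+o(1)$. The claim follows by a diagonal argument in $\theta$ and over a countable dense set of functions $\psi$.
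\end{proof}

The degrees are unbounded, so multiplication by a smooth cut-off function is not controlled by the $L^2$-norm. We use cut-off functions that are constant around the sites of large degree.

\begin{lemma}\label{cutoff}
There are a constant $\Delta$ and random variables $H_j(x)$, with $\sup_{j,x}\Prob(H_j(x)\ge k)\le Ce^{-k}$, such that the following holds. For every $L$-Lipschitz function $\psi\ge0$ there are functions $\psi_j\ge0$ on $\delta_j\Z^d$ with
\[
0\le\psi(x)-\psi_j(x)\le L\e_jH_j(x).
\]
On every bond $|\psi_j(y)-\psi_j(x)|\le2L\e_j$, and $\psi_j(y)=\psi_j(x)$ if an endpoint has degree larger than $\Delta$.
\end{lemma}

\begin{proof}
Give a bond length $0$ if it has an endpoint of degree larger than $\Delta$, and length $1$ otherwise. Let $\operatorname{dist}_j$ be the associated path distance. Let $H_j(x)$ be the supremum of the numbers $k$ such that some self-avoiding path of $k$ bonds from $x$ has length less than $k/2$, and $0$ if there is no such path.

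Along such a path the degrees add up to more than $\Delta k/4$. The expected number of self-avoiding paths of $k$ bonds from $x$ is at most $C^k$. Given that one is present, the number $X$ of other bonds touching it satisfies $\E e^X\le C^k$, and the sum of its degrees is at most $2k+2X$. So a path as above exists with probability at most $(Ce^{-\Delta/8})^k$. This gives the tail bound for large $\Delta$.

Set $\psi_j(x):=\inf_y\{\psi(y)+2L\e_j\operatorname{dist}_j(x,y)\}$. Along a path of $k$ bonds $\psi$ decreases by at most $Lk\e_j$. Hence self-avoiding paths with $k>H_j(x)$ do not bring the infimum below $\psi(x)$, and all the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Convergence of the minima.} Apply Lemma \ref{recovery} to $g+\phi$, with $\phi\in C_c^\infty(\Omega;\R^m)$, and optimize in $\phi$. This gives $\E(\m_j(g,\Omega)-\m(g,\Omega))^+\to0$. Together with Proposition \ref{mean}, it proves (iii).

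\medskip
\emph{Choice of the subsequence.} Let $\Lambda$ be an open cube containing $\overline\Omega$. Let $u_j^M$ be the minimizer for $\m_j(Mx,\Lambda)$ closest to $Mx$; it depends linearly on $M$. Set $\sigma^M_e:=a_eD_eu_j^M$. Let $v_j^M$ be given by Lemma \ref{recovery} on $\Lambda$ with $g=Mx$. From now on we write
\[
[f]_j:=\delta_j^d\sum_{e\in G_j,\ e\cap\Lambda\ne\emptyset}f_e ,
\]
and functions of the position are evaluated at $x_e$.

We pass to a subsequence along which the following hold almost surely:
\begin{itemize}
\item the conclusions of Lemma \ref{recovery} on $\Omega$, for a countable family of smooth $g$ dense in $H^1(\Omega;\R^m)$;
\item statement (iii) and the conclusions of Lemma \ref{recovery} on $\Lambda$ for $g=Mx$, where $M$ ranges over the set $\mathcal M$ formed by a basis of $\R^{m\times d}$ and its pairwise sums;
\item $\e_j^2[H_j^2]_j\to0$, and $[\psi]_j\to\frac c2\int_\Lambda\psi\,dx$ for every continuous $\psi$.
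\end{itemize}
We fix a realization with these properties.

\medskip
\emph{Upper bound.} It holds on the countable family above. The upper $\Gamma$-limit is lower semicontinuous, so the bound extends to $H^1(\Omega;\R^m)$, and to all of $L^2(\Omega;\R^m)$ if $W=0$. This completes the proof when $c\le c_m$.

\medskip
\emph{Convergence of the stresses.} For the lower bound we use the $\sigma^M$ as oscillating test fields, following Tartar's method \cite{Tar}. Let $M\in\mathcal M$. By minimality,
\begin{equation}\label{close}
[a|D(v_j^M-u_j^M)|^2]_j=[a|Dv_j^M|^2]_j-\m_j(Mx,\Lambda)\to0 .
\end{equation}
Every weak limit of the energy measures of $u_j^M$ is therefore bounded above by $W(M)\one_\Lambda\,dx$ and has the same mass. So the two measures coincide. By polarization and bilinearity,
\begin{equation}\label{energy}
[\psi\,\sigma^MDu_j^{M'}]_j\to\C M:M'\int_\Lambda\psi\,dx\qquad\text{for all }M,M'\text{ and all continuous }\psi .
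\end{equation}

Let now $\psi\ge0$ be Lipschitz, with compact support in an open set $A\subset\Lambda$, and let $\psi_j$ be given by Lemma \ref{cutoff}. Then $[(\psi-\psi_j)^2]_j\to0$. For every lattice function $z$ we have $[\sigma^MD(\psi_jz)]_j=0$ and
\[
D_e(\psi_jz)=\psi_j(x)D_ez+\frac{\psi_j(y)-\psi_j(x)}{\e_j}\,n(\xi_e)\cdot z(y).
\]
The last quotient is bounded, and it is non-zero on at most $\Delta$ bonds at each site. Hence, for large $j$,
\begin{equation}\label{parts}
\bigl|[\psi_j\,\sigma^MDz]_j\bigr|\le C_{\psi,M}\|z\|_{L^2(A)} .
\end{equation}

For $M\in\mathcal M$ consider the measures $\psi\mapsto[\psi\,\sigma^MD(Mx)]_j$. By the Cauchy--Schwarz inequality, each of their weak limit points has a density $f\in L^2(\Lambda)$. By \eqref{virial}, $\int_\Lambda f\,dx=|\Lambda|W(M)$. Using \eqref{parts} with $z=v_j^M-Mx$, and then \eqref{close} and \eqref{energy}, we get along the corresponding subsequence
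\[
\int_\Lambda\psi f\,dx=\lim_j\,[\psi_j\,a|Du_j^M|^2]_j\le W(M)\int_\Lambda\psi\,dx .
\]
Thus $f=W(M)$, and equality holds. In particular $[(\psi-\psi_j)\,a|Du_j^M|^2]_j\to0$, so that \eqref{energy} remains true with $\psi_j$ on the left-hand side.

Applying \eqref{parts} with $z=v_j^{M'}-M'x$, we now obtain $[\psi_j\sigma^MD(M'x)]_j\to\C M:M'\int\psi\,dx$. The same limit holds with $\psi$ in place of $\psi_j$, and by linearity for all $M$ and $M'$. Consequently, for every smooth $\phi$,
\begin{equation}\label{flux}
[\psi_j\,\sigma^MD\phi]_j\to\int\psi\,\C M:\nabla\phi\,dx .
\end{equation}

\medskip
\emph{Lower bound.} Let $c>c_m$ and let $u_j\to u$ in $L^2(\Omega;\R^m)$. We may assume that $F_j(u_j)$ has a finite limit $\ell$. Let $\psi\ge0$ be Lipschitz with compact support in $\Omega$. Apply \eqref{parts} to $z=u_j-\phi$, use \eqref{flux}, integrate by parts, and let $\phi\to u$ in $L^2$. This gives
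\[
[\psi_j\,\sigma^MDu_j]_j\to-\int_\Omega u\cdot(\C M)\nabla\psi\,dx .
\]
Since $0\le\psi_j\le\psi$, the Cauchy--Schwarz inequality and \eqref{energy} bound the modulus of this limit by $(\ell\,W(M))^{1/2}\|\psi\|_{L^2}$. Splitting a test function into its positive and negative parts, we deduce that the distribution $\C M:\nabla u$ belongs to $L^2(\Omega)$ for every $M$. By (i) and Korn's inequality, $u\in H^1(\Omega;\R^m)$.

Finally, let $\Phi=\sum_i\psi^iM_i$ be a finite sum, with functions $\psi^i$ as above that have disjoint supports. On the bonds with $x_e\in\operatorname{supp}\psi^i$ we use
\[
a_e|D_eu_j|^2\ge2\psi^i_j\,\sigma_e^{M_i}D_eu_j-(\psi^i)^2a_e|D_eu_j^{M_i}|^2 .
\]
Summing and passing to the limit, we obtain
\[
\ell\ge\int_\Omega\bigl(2\,\C\Phi:\nabla u-W(\Phi)\bigr)\,dx .
\]
Such fields $\Phi$ are dense in $L^2(\Omega;\R^{m\times d})$. Letting $\Phi\to\nabla u$ gives $\ell\ge F(u)$.
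\end{proof}

The theorem allows $\lambda_j$ to diverge arbitrarily slowly. It therefore also describes the homogenized densities at a large fixed ratio $\e/\delta$. The following is the counterpart of the continuity at $\lambda=+\infty$ proved in \cite{Br}.

\begin{corollary}
For large fixed $\lambda$, the expected Dirichlet minimum on $(0,1)^d$ with datum $Mx$ and $\delta=\e/\lambda$ has a limit $W^\lambda(M)$ as $\e\to0$. Moreover, $W^\lambda\to W$ as $\lambda\to+\infty$. In particular, if $c>c_m$, then $W^\lambda$ is positive definite in $M^s$ for all large $\lambda$.
\end{corollary}

\begin{proof}
Let $\mu(\e)$ be the expected minimum. We glue rescaled minimizers on lattice translates of a small cube, separated by corridors in which $u=Mx$. This gives $\limsup_{\e'\to0}\mu(\e')\le\mu(\e)+C\e$, so the limit exists. It is a quadratic form in $M^s$, as is each $\mu(\e)$.

Given $\lambda_j\to+\infty$, choose $\e_j\to0$ so that the expected minimum is within $1/j$ of $W^{\lambda_j}(M)$. Then apply Theorem \ref{main}(iii).
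\end{proof}

\begin{remark}\label{exponents}
For $m=1$ we have $\E(Z_x-1)^+=x^2/2-x^3/6+O(x^4)$. Hence
\[
s_1(c)\sim\tfrac23(c-1)^3\qquad\text{as }c\to1^+ .
\]
For $m=d\ge2$ the infimum in \eqref{s} is attained at a point $x_d>0$, which is unique by the shape of $P_d$ described in the proof of Lemma \ref{explicit}. Differentiating the maximum in \eqref{s} from the right gives
\[
s_d(c)\sim\frac{x_d^2}{2c_d^2}\,(c-c_d)\qquad\text{as }c\to c_d^+ .
\]
The slope is approximately $0.28$ for $d=2$ and $0.39$ for $d=3$. These exponents concern the limit density $W$. We make no claim about the critical behaviour of $W^\lambda$ at finite $\lambda$, nor that $W^\lambda$ is exactly zero when $c<c_d$.
\end{remark}

\end{document}
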